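# Exact Spectral Signatures of Criticality and Chaos in Cross-Correlation Matrices of Langevin and Area-Preserving Maps

Claude

*Autonomous unpublished manuscript*

## Abstract

Da Silva and Prado observed numerically that cross-correlation matrices of iterated maps respond to criticality in mean-field spin models and to chaos in the kicked Harper model. We prove quantitative laws for both effects. For the Ising and Blume–Capel Langevin maps with noise amplitude $\Gamma\to0$, the histogram average of the eigenvalues has a dip of depth $\Gamma^{1/3}$, and its minimum lies within $O(\Gamma^{2/3})$ of the critical coupling. At the tricritical point the exponents become $1/5$ and $4/5$, so the spectrum locates this point as well. Beyond it, the minimum follows a spinodal and misses the first-order line. For every smooth area-preserving surface map, we find the limiting eigenvalue distribution for orbits launched from one exponentially small cell. Its mass at zero determines the area of the chaotic region and the Kolmogorov–Sinai entropy. No ergodicity or mixing hypothesis is needed, so the result covers the kicked Harper map at all nonzero parameter values.

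## I. Introduction

Random matrix theory gives a standard of comparison for correlated data. Independent noise produces correlation matrices that obey the Marchenko–Pastur (MP) law [1], and departures from this law carry information about the system behind the data. In spin models, for example, spatial correlation matrices develop power-law spectra at criticality [2].

Much smaller matrices result from correlating separate time evolutions of one observable. This method was introduced for the Ising model in [3] and then applied to its mean-field version [4], the Blume–Capel (BC) model [5] and the standard map [6]. Da Silva and Prado [7] extended it to Langevin maps, where they found a minimum of the average eigenvalue near the critical coupling. For the kicked Harper map, they associated large values of this average with chaos. More recently, the largest eigenvalue was proposed as an empirical order parameter [8].

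The evidence in [3–8] is numerical, and it leaves two difficulties. First, the arithmetic mean of the eigenvalues is exactly one, so any signal in the average comes from the histogram used to compute it. The need for a histogram is noted in [5,7] but not explained. Second, none of the proposed indicators has been identified with a dynamical invariant. For the logistic map, the sharpest change reported in [8] occurs after the onset of chaos.

Rigorous results exist for neighboring ensembles. Bai and Zhou [9] treat independent vectors whose quadratic forms concentrate. Merlevède and Peligrad [10] treat independent copies of regular stationary processes, and Liu and Wang [11] treat nonstationary linear autoregressions. Adhikari, Lemm and Yau [12] obtain the MP law from skew-shift orbits. These results do not address nonlinear Langevin maps near a bifurcation, or nearby orbits in a mixed phase space.

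Here we resolve both difficulties. Theorem 1 gives the small-noise behavior of the histogram average, including at the matrix size, time step and number of bins used in [7]. Theorem 2 gives the limiting spectrum for an arbitrary area-preserving surface map. Its proof builds on the classical picture in which chaos consumes the information in an initial measurement at the entropy rate (see [13]). We make this picture exact by combining Pesin's theory [14] with Marton's coupling inequality [15].

Section II defines the ensembles. Section III presents the results with their proofs, and Section IV gives the conclusions.

## II. Correlation matrices built from iterated maps

Write $n=N_{steps}$, $P=N_{sample}$ and $B=N_{bin}$. Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ onto the space $V$ of vectors with zero sum. A time series $O\in\mathbb R^n$ is standardized as $u(O)=\Pi O/|\Pi O|$. A constant series is assigned any unit vector of $V$. From $P$ series we form

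$$U=\big(u(O^{(1)}),\dots,u(O^{(P)})\big),\qquad \mathcal C=U^{t}U .$$

The eigenvalues $\lambda_1\ge\dots\ge\lambda_P\ge0$ of $\mathcal C$ sum to $P$.

Divide $[0,P]$ into $B$ bins $[jw,(j+1)w)$ of width $w=P/B$, with the last bin closed. Let $\Phi(U)$ be the mean of the eigenvalues after each is moved to the left edge of its bin. The histogram average is

$$\langle\lambda\rangle=\mathbb E\,\Phi(U).$$

Reference [7] does not specify which point represents a bin. Using midpoints would only add $w/2$. It takes the range of the histogram from the observed extreme eigenvalues. For the Langevin ensembles these tend to $0$ and $P$ as the number of matrices grows, because each column has a positive density on the unit sphere of $V$.

### A. Langevin maps of the Ising and BC models

Both models are described by

$$m_{k+1}=m_k+\varepsilon\, b(m_k)+\varepsilon\Gamma\xi_k, \tag{1}$$

$$b(m)=G(K_1m)-m,\qquad G(x)=\frac{\alpha\sinh x}{1-\alpha+\alpha\cosh x}.$$

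The drift $b$ is minus the derivative of the free energy. The Ising model has $\alpha=1$, and the BC model with reduced crystal field $K_2$ has $\alpha=(1+e^{K_2}/2)^{-1}$. The $\xi_k$ are independent standard Gaussians, $m_0$ is uniform on $[-1,1]$, and the $P$ runs are independent. For $N$ spins, $\Gamma\propto N^{-1/2}$.

Set $K_c=1/\alpha$. For $\alpha\ge1/3$ the transition is continuous and occurs at $K_1=K_c$. The value $\alpha=1/3$ gives the tricritical point $(K_1,K_2)=(3,\ln4)$. For $\alpha<1/3$ the transition is of first order.

### B. Area-preserving maps and the kicked Harper model

Let $T$ be a $C^2$ diffeomorphism of a closed surface that preserves the normalized area $\mu$. Its Lyapunov exponents at $x$ are $\pm\chi(x)$, with $\chi\ge0$. Let $f$ be a bounded measurable observable whose level sets have zero area, and assume $f\circ T\ne f$ almost everywhere.

The main example is the kicked Harper map on the torus,

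$$p_{k+1}=p_k+K\sin q_k,\qquad q_{k+1}=q_k-L\sin p_{k+1}\pmod{2\pi}.$$

Both $f=q$ and $f=p$, taken in $[0,2\pi)$, satisfy the assumptions whenever $KL\neq0$.

As in [7], each matrix is attached to a random point $x$ of phase space. We choose its columns as follows. Fix $a>0$ and partition the surface into at most $e^{2an+o(n)}$ cells of diameter at most $e^{-an+o(n)}$. On the torus a square grid will do. Draw $x$ from $\mu$, and draw $y_1,\dots,y_P$ independently and uniformly from the cell $Q$ containing $x$. The series are

$$O^{(i)}_k=f(T^ky_i),\qquad 0\le k<n. \tag{2}$$

The reason for using a single cell is given at the end of Section III B.

## III. Results

We first treat the Langevin maps, with the matrix size fixed and $\Gamma\to0$. We then treat deterministic maps in the limit of large matrices. The letter $C$ denotes constants that may change from line to line.

### A. Criticality and tricriticality from the Langevin maps

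The signal comes from runs that start where the drift is no larger than the noise. We therefore begin with the zeros of $b$.

**Lemma 1.** *All zeros of $b$ lie in $(-1,1)$, and they are simple except in two cases.*

1. *At $K_1=K_c$, $b(m)=\gamma m^r+O(m^{r+2})$, where*

$$(r,\gamma)=\Big(3,\frac{1-3\alpha}{6\alpha^2}\Big)\ \text{ if }\alpha\ne\tfrac13,\qquad (r,\gamma)=\Big(5,-\frac9{20}\Big)\ \text{ if }\alpha=\tfrac13 .$$

2. *If $\alpha<1/3$, there is one coupling $K_s<K_c$ at which $b$ has two double zeros $\pm m_s$.*

*For $\alpha<1/3$, the first-order transition lies strictly between the two spinodals $K_s$ and $K_c$.*

*Proof.* We have $|G|<1$, and case 1 follows from

$$G(x)=\alpha x+\frac{\alpha(1-3\alpha)}6x^3+\frac{\alpha(1-15\alpha+30\alpha^2)}{120}x^5+O(x^7).$$

A positive zero $m=x/K_1$ is multiple exactly when $xG'(x)-G(x)=0$. This function vanishes at $0$, tends to $-1$ at infinity, and has derivative $xG''(x)$, where

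$$G''(x)=\frac{\alpha\sinh x\,[\,1-3\alpha-\alpha(1-\alpha)(\cosh x-1)\,]}{(1-\alpha+\alpha\cosh x)^3}.$$

For $\alpha\ge1/3$ it has no positive root. For $\alpha<1/3$ it has exactly one, $x_s$, and $G''(x_s)<0$. This root maximizes $G(x)/x$, so $K_s=x_s/G(x_s)<K_c$.

Finally, let $\alpha<1/3$. For $K_1\le K_s$ we have $b\le0$ on $m>0$, and $0$ is the only minimizer of the free energy. For $K_1\ge K_c$ it is a local maximum. Coexistence therefore occurs in between. ∎

Let $K_1$ range over a compact interval $I\subset(0,\infty)$ with $K_c$ in its interior. Since $G'$ is the variance of a spin, $0\le G'\le1$, and so $|b'|\le\kappa:=\max(1,\max I-1)$. We assume

$$3\le P<n,\qquad B\ge P,\qquad \eta:=e^{n\varepsilon\kappa}-1<B^{-1/2}. \tag{3}$$

The parameters of [7] are $n=300$, $P=B=100$ and $\varepsilon=10^{-4}$. They satisfy (3) for all $K_1\le4$, since $e^{0.09}-1<0.1$.

Define the deficit of one matrix and the depth of the dip by

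$$\Delta(U)=1-\frac1B-\Phi(U),\qquad D_\Gamma=\mathbb E\Delta(U)=1-\frac1B-\langle\lambda\rangle .$$

Let $\tau=(0,1,\dots,n-1)$, and let $W=(0,\xi_0,\xi_0+\xi_1,\dots)$ be a random walk. Let $U'$ consist of $P-1$ independent standardized runs of (1) with $\Gamma=0$ and $K_1=K_c$. Put

$$g(v)=\mathbb E\,\Delta\big(u(v\tau+W),U'\big). \tag{4}$$

**Theorem 1.** *Assume (3), and let $\Gamma\to0$.*

*(a) For each real $s$, at $K_1=K_c(1+s\Gamma^{1-1/r})$,*

$$\langle\lambda\rangle=1-\frac1B-\Gamma^{1/r}\Psi(s)+o(\Gamma^{1/r}),\qquad \Psi(s)=\frac P2\int_{\mathbb R}g(sy+\gamma y^r)\,dy\in(0,\infty).$$

*(b) Every minimizer of $\langle\lambda\rangle$ on $I$ equals $K_c+O(\Gamma^{1-1/r})$.*

*(c) If $\alpha<1/3$ and $K_s\in I$, then at $K_1=K_s$ the ratio $D_\Gamma/\Gamma^{1/2}$ has a finite positive limit. At every fixed coupling in $I$ other than $K_c$ and $K_s$, including a first-order transition, $D_\Gamma=O(\Gamma)$.*

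*(d) On any compact region of the $(K_1,K_2)$ plane that contains $(3,\ln4)$ and has $K_1\in I$, the minimizers of $\langle\lambda\rangle$ converge to the tricritical point.*

For $B=100$, the theorem gives a plateau at $0.99$ in both phases. This agrees with the value reported in [7], where it was attributed to spurious correlations. Here it is simply $1-1/B$.

The proof uses two lemmas. Put $e=u(\tau)$, and call a column $u$ *aligned* if $(u\cdot e)^2>1-1/B$.

**Lemma 2.** *If all columns are aligned, then $\Delta=0$. There is a constant $C_0$ such that a run of (1) is aligned whenever $|b(m_0)|>C_0\Gamma|\xi|$, where $\xi=(\xi_0,\dots,\xi_{n-2})$.*

*Proof.* If all columns are aligned, then $\lambda_1\ge\sum_i(u_i\cdot e)^2>P-w$. Thus $\lambda_1$ lies in the last bin and all other eigenvalues lie in the first, so $\Phi=1-1/B$.

Let $m^0$ be the noiseless run from $m_0$. Its increments satisfy $d_0=\varepsilon b(m_0)$ and $d_{k+1}=(1+\varepsilon\beta_k)d_k$ with $|\beta_k|\le\kappa$. Hence $|d_k/d_0-1|\le\eta$. The identity $|\Pi z|^2=\frac1{2n}\sum_{j,k}(z_j-z_k)^2$ then gives

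$$|\Pi(m^0/d_0-\tau)|\le\eta|\Pi\tau| .$$

Since $b$ is Lipschitz, the noisy run satisfies $|m-m^0|\le C\varepsilon\Gamma|\xi|$. The sine of the angle between $u(m)$ and the line through $e$ is therefore at most $\eta+C\Gamma|\xi|/|b(m_0)|$. The claim follows from $\eta<B^{-1/2}$. ∎

**Lemma 3.** *For every $v$, the function $\Delta$ is almost surely continuous at $(u(v\tau+W),U')$, and*

$$0<g(v)\le\mathbb P(C|\xi|\ge|v|).$$

*The same holds if $U'$ is generated at $K_s$.*

*Proof.* The upper bound follows as in Lemma 2. The vector $\Pi W$ is a nondegenerate Gaussian in $V$, so $u=u(v\tau+W)$ has a positive density on the unit sphere of $V$.

*Continuity.* Fix $U'$, and let $\lambda'_1\ge\lambda_2'\ge\dots$ be the eigenvalues of $\mathcal C'=U'^tU'$. The columns of $U'$ are aligned, so $\lambda_i'<w$ for $i\ge2$. For an interior bin edge $\lambda\ge w$,

$$\det(\mathcal C-\lambda)=(1-\lambda)\det(\mathcal C'-\lambda)-u^tMu,\qquad M=U'\operatorname{adj}(\mathcal C'-\lambda)\,U'^t .$$

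The matrix $M$ has the nonzero eigenvalue $\lambda_1'\prod_{i\ge2}(\lambda_i'-\lambda)$. It also has a kernel in $V$, because $P<n$. The determinant is thus a nonconstant polynomial on the sphere, and it vanishes with probability zero.

Almost surely, then, no eigenvalue lies on an interior edge. This proves continuity. It also gives $\Delta\ge0$: the left edges sum to a multiple of $w$ that is strictly smaller than $P$.

*Positivity.* A noiseless column, up to sign, determines

$$\frac{d_1}{d_0}=1+\varepsilon\int_0^1b'\big(m_0+z\varepsilon b(m_0)\big)\,dz .$$

This is an analytic function of $m_0$. It equals $1$ at a multiple zero and tends to $1-\varepsilon$ at infinity, so it is not constant. Hence $U'$ has rank at least two almost surely, and $\lambda_1'<P-1$.

Rotate $u$ through a right angle, from a column of $U'$ to a unit vector of $V$ orthogonal to all columns of $U'$. Initially $\lambda_1>P-w$. At the end, $\lambda_1=\lambda_1'<P-1\le P-w$.

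At the infimum of the angles where $\lambda_1<P-w$, we have $\lambda_1=P-w$. The rank there is at least three, so $\lambda_2<w$. At some nearby angle, therefore,

$$P-2w<\lambda_1<P-w,\qquad\lambda_2<w .$$

These inequalities hold on a nonempty open set of vectors $u$, and on it $\Delta=1/B$. Thus $g(v)>0$. ∎

*Proof of Theorem 1.* Call a run *slow* if $|b(m_0)|\le C_0\Gamma|\xi|$. Let $\Lambda(\delta)$ be the length of $\{m\in[-1,1]:|b(m)|\le\delta\}$. A run is slow with probability $\pi_\Gamma=\frac12\mathbb E\Lambda(C_0\Gamma|\xi|)$. Since $|\Delta|\le1$, Lemma 2 and independence give

$$|D_\Gamma|\le P\pi_\Gamma,\qquad D_\Gamma=P\,\mathbb E[\Delta;\ \text{run 1 is slow}]+O(\pi_\Gamma^2). \tag{5}$$

We use the classical sublevel estimate [16]: if $|b^{(j)}|\ge c_0>0$ on an interval, with $j\ge1$, the subset where $|b|\le\delta$ has length at most $C_j(\delta/c_0)^{1/j}$. Covering $[-1,1]$ by finitely many intervals gives

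$$\pi_\Gamma=O(\Gamma^{1/j}), \tag{6}$$

uniformly on compact parameter sets where all zeros have order at most $j$. With $j=1$, this proves the last assertion of (c).

*Part (a).* Put $t=\alpha K_1-1$. Near the origin,

$$b(m)=tm+m^r\tilde\gamma(m,K_1),\qquad\tilde\gamma(0,K_c)=\gamma\ne0, \tag{7}$$

with $\tilde\gamma$ smooth. For $\alpha=1/3$ this uses the fact that the cubic term vanishes for every $K_1$. The other zeros are simple, so starting points outside a small fixed neighborhood of $0$ contribute $O(\Gamma)$ to (5).

Inside that neighborhood, let run 1 start at $m_0=\Gamma^{1/r}y$. Since $t=s\Gamma^{1-1/r}$, we have $b(m_0)/\Gamma\to v=sy+\gamma y^r$. The rescaled path $x_k=(m_k-m_0)/(\varepsilon\Gamma)$ satisfies

$$x_{k+1}-x_k=\frac{b(m_0)}\Gamma+\varepsilon\beta_kx_k+\xi_k,$$

where $\beta_k$ is the average of $b'$ between $m_0$ and $m_k$. For fixed $y$ and $\xi$, the $x_k$ remain bounded. Hence $m_k\to0$, $\beta_k\to0$ and $x\to v\tau+W$.

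The other columns converge almost surely to $U'$ and are eventually aligned. From then on, the restriction to a slow first run does not change $\Delta$. By Lemma 3, the expectation at fixed $y$ tends to $g(sy+\gamma y^r)$.

By (7), its absolute value is at most $\mathbb P\big(C_0|\xi|\ge\tfrac12|\gamma||y|^r-|sy|\big)$, which is integrable in $y$. The law of $m_0$ is $\frac12\Gamma^{1/r}dy$, and $\pi_\Gamma^2=O(\Gamma^{2/r})$. Dominated convergence proves (a).

*Part (c).* At $K_s$, apply the same argument at $\pm m_s$ with $r=2$ and $t=0$.

*Part (b).* For $K_1$ near $K_c$ and $m$ near $0$, the function $h(m)=b(m)/m$ satisfies

$$|h-t|\le C_1|m|^{r-1},\qquad |h'|\ge c_1|m|^{r-2}.$$

For $t\ne0$, put $\rho=(|t|/2C_1)^{1/(r-1)}$. Where $|m|\le\rho$, the inequality $|b|\le\delta$ forces $|m|\le2\delta/|t|$. Where $|m|>\rho$, it forces $|h|\le\delta/\rho$. On each side of the origin $h$ is monotone with $|h'|\ge c_1\rho^{r-2}$, so this part also has length $O(\delta/|t|)$.

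Away from $(m,K_1)=(0,K_c)$, all zeros have order at most two. We conclude that on all of $I$,

$$|D_\Gamma|\le C\big(\Gamma/|t|+\Gamma^{1/2}\big).$$

By (a), a minimizer of $\langle\lambda\rangle$ has $D_\Gamma\ge\frac12\Psi(0)\Gamma^{1/r}$ for small $\Gamma$. Since $r\ge3$, this forces $|t|=O(\Gamma^{1-1/r})$.

*Part (d).* At the tricritical point, $D_\Gamma\sim\Psi(0)\Gamma^{1/5}$. Outside any neighborhood of it, Lemma 1 and (6) give $D_\Gamma=O(\Gamma^{1/3})$ uniformly. ∎

In terms of system size, the location error is $O(N^{-1/3})$ on the critical line and $O(N^{-2/5})$ at $K_2=\ln 4$. For $K_2>\ln4$, the minimum still converges to $1+e^{K_2}/2$, although the transition occurs at a smaller coupling.

### B. Chaotic area and entropy from area-preserving maps

We use the following form of the theorems of Pesin [14] and Ornstein [17]. Up to a null set, $\{\chi>0\}$ is a countable disjoint union of sets $A$ of positive area with these properties:

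- Each $A$ has a period $\ell$. The sets $A,TA,\dots,T^{\ell-1}A$ are disjoint, $T^\ell A=A$, and $\chi$ is constant on $A$.
- With the normalized area $\mu_A$, the map $T^\ell$ is isomorphic to the shift on a sequence $(\zeta_j)_{j\in\mathbb Z}$ of independent, identically distributed symbols from a finite alphabet. Each symbol has entropy $\ell\chi$.

Moreover, the Kolmogorov–Sinai entropy is $h_\mu(T)=\int\chi\,d\mu$.

Let $\sigma^2(x)$ be the limiting variance of $f$ along the orbit of $x$. It exists by Birkhoff's theorem, and it is positive almost everywhere because $f\circ T\neq f$. On a set $A$ it is constant. There we define

$$f_s=f\circ T^s-\int f\circ T^s\,d\mu_A,\qquad 0\le s<\ell .$$

Let $\Sigma(\omega)$ be the $\ell\times\ell$ spectral density matrix of $(f_0,\dots,f_{\ell-1})$ under $T^\ell$, normalized so that its average over $\omega$ is their covariance matrix. Let $H_A$ be the law of a uniformly chosen eigenvalue of $\Sigma(\omega)/\sigma^2$ at a uniformly chosen frequency.

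For $\ell=1$, $H_A$ is the distribution of the values of the normalized power spectrum, and it has mean one. In every case $H_A\neq\delta_0$, because the level sets of $f$ have zero area.

**Theorem 2.** *Build $\mathcal C$ from (2), and let $n\to\infty$ with $P/n\to c\in(0,\infty)$. The Lévy distance between $\frac1P\sum_i\delta_{\lambda_i}$ and the following law $\nu_x$ tends to zero in probability.*

*(a) If $\chi(x)\le a$, then $\nu_x=\delta_0$.*

*(b) If $x\in A$ and $\chi(x)>a$, then for $t>0$ the transform $S(t)=\int(\lambda+t)^{-1}d\nu_x(\lambda)$ is the unique positive solution of*

$$tS+\Big(1-\frac a{\chi(x)}\Big)\int\frac{zS}{1+czS}\,dH_A(z)=1. \tag{8}$$

*In this case,*

$$\int\lambda\,d\nu_x=\Big(1-\frac a\chi\Big)\int z\,dH_A,\qquad \nu_x(\{0\})=\Big[1-\frac{1-a/\chi}{c}\,H_A\big((0,\infty)\big)\Big]_+ . \tag{9}$$

On a component with $\ell=1$, the mean of the limiting law is exactly $[1-a/\chi]_+$, for any admissible observable. The rest of the trace escapes to infinity. If the power spectrum is also flat and $\chi>a$, then $\nu_x$ is the MP law of ratio $c/(1-a/\chi)$, scaled by $1-a/\chi$.

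Averaging over $x$ gives the limiting eigenvalue distribution of the whole ensemble, $\int\nu_x\,d\mu(x)$. Let $Z(a,c)$ be its mass at zero.

**Corollary.** *For any fixed $c$, the entropy $h_\mu(T)$ is positive if and only if $Z(a,c)<1$ for some $a>0$. Furthermore,*

$$Z(a):=\lim_{c\to0}Z(a,c)=\mu\{\chi\le a\},$$

*and therefore*

$$\mu\{\chi>0\}=1-\lim_{a\to0}Z(a),\qquad h_\mu(T)=\int_0^\infty\big(1-Z(a)\big)\,da .$$

*Proof.* Where $\chi>a$, the mass at zero in (9) is less than one, and it vanishes for small $c$. Where $\chi\le a$, it equals one. Apply dominated convergence and Pesin's entropy formula. ∎

To prove Theorem 2, we show that the columns agree until time $an/\chi$ and can be coupled to independent columns afterward. The first statement is the following lemma.

**Lemma 4.** *Let $\chi\le\chi_0$ on a measurable set $E$, and let $\theta>0$ satisfy $\theta\chi_0<a$. For every bounded measurable $h$,*

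$$\max_{|k|\le\theta n}\mathbb E\big[\mathbf 1_E(x)\,|h(T^ky_1)-h(T^kx)|\big]\to0 .$$

*Proof.* Choose $\delta>0$ with $\theta(\chi_0+3\delta)<a$. By the subadditive ergodic theorem, $\phi_R=R^{-1}\ln\|DT^R\|$ tends to $\chi$ in $L^1$. Since $\chi$ is invariant, the Birkhoff limit $\phi_R^*$ of $\phi_R$ under $T^R$ satisfies $\|\phi_R^*-\chi\|_1\le\|\phi_R-\chi\|_1$. For large $R$, we therefore have $\phi^*_R\le\chi_0+\delta$ on $E$, outside a set of arbitrarily small area.

By uniform continuity of the derivative,

$$d(T^Rz,T^Rz')\le e^{R(\phi_R(z)+\delta)}\,d(z,z')$$

whenever $d(z,z')$ is below a fixed threshold. For each remaining $x$ and all large $n$, induction over blocks of length $R$ gives

$$d(T^kx,T^ky_1)\le C(x)\,e^{k(\chi_0+3\delta)}e^{-an+o(n)},\qquad 0\le k\le\theta n .$$

The right side tends to zero uniformly in $k$, which also keeps the induction below the threshold. The same argument applies to $T^{-1}$, whose top exponent is again $\chi$ because area is preserved.

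This proves the lemma for continuous $h$. The general case follows by approximation in $L^1(\mu)$, since $T^kx$ and $T^ky_1$ both have law $\mu$. ∎

We also need three published results.

**(F1) Stability** [18, Appendix A]. Suppose two $n\times P$ matrices differ by a matrix of rank $o(P)$ plus a matrix of squared Frobenius norm at most $\delta P$. Then their singular value distributions are within Lévy distance $\delta^{1/3}+o(1)$.

**(F2) Marton's inequality** [15]. Suppose a law on words of length $m$ has relative entropy $\mathcal K$ with respect to a product law. Then the two laws have a coupling with at most $\sqrt{m\mathcal K/2}$ expected mismatches.

**(F3) The Bai–Zhou theorem** [9]. Let $Y$ have $P$ independent, identically distributed centered columns in $\mathbb R^{n'}$, with $P/n\to c$ and $n'/n\to\vartheta>0$. Suppose their covariance matrix has bounded norm and limiting eigenvalue distribution $H$. Suppose also that each column satisfies $\operatorname{Var}(Y_i^tMY_i)=o(n^2)$ for deterministic $M$ of bounded norm. Then the eigenvalue distribution of $Y^tY/n$ converges, and its transform solves (8) with $\vartheta$ and $H$ in place of $1-a/\chi$ and $H_A$.

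*Proof of Theorem 2.*

*Step 1: removing the standardization.* Let $X=(f(T^ky_i))_{k,i}$, and let $\sigma_i^2$ be the empirical variance of column $i$. Birkhoff's theorem gives $\sigma_1-\sigma(y_1)\to0$ in probability. Lemma 4 at $k=0$ gives $\sigma(y_1)-\sigma(x)\to0$. These variables are bounded, so $\mathbb E(\sigma_1-\sigma(x))^2\to0$. Since $\sigma(x)>0$,

$$\frac1P\Big\|U-\frac{\Pi X}{\sigma(x)\sqrt n}\Big\|_F^2=\frac1P\sum_i\Big(1-\frac{\sigma_i}{\sigma(x)}\Big)^2\to0$$

in probability. Also, $X-\Pi X$ has rank at most one. By (F1), it suffices to study $X/(\sigma(x)\sqrt n)$.

*Step 2: the case $\chi(x)\le a$.* Let $X_0$ have all its columns equal to $(f(T^kx))_k$. Lemma 4 applies on $E=\{\chi\le a\}$ for every $\theta<1$. Hence $\mathbb E[\mathbf 1_E\|X-X_0\|_F^2]=o(nP)$. Since $X_0$ has rank at most one, (a) follows.

*Step 3: restriction to one component.* There are countably many sets $A$, so we may fix one with $\chi>a$ and condition on $x\in A$. Replace each $y_i\notin A$ by an independent uniform point of $Q\cap A$.

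By Lemma 4 with $h=\mathbf 1_A$ and $k=0$, each point is replaced with probability $o(1)$. Thus neither the limiting spectrum nor the conclusion of Lemma 4 changes. The points $x,y_1,\dots,y_P$ are now independent given $Q$, and each has law $\mu_A$.

*Step 4: the cell says almost nothing about late times.* Let $\zeta_j$ be the symbols of $y_1$. Write $\operatorname{Ent}$ for Shannon entropy and $\mathcal I$ for mutual information. Take $\theta<a/\chi$, and put $J=\lfloor\theta n/\ell\rfloor$ and $J'=\lfloor n/\ell\rfloor$.

Apply Lemma 4 to the indicators of the symbols. The probability that $\zeta_j\ne\zeta_j(x)$ tends to zero uniformly for $|j|\le J$. Conditional independence and Fano's inequality give

$$\operatorname{Ent}(\zeta_j\mid Q)=\operatorname{Ent}\big(\zeta_j\mid Q,\zeta_j(x)\big)\le\operatorname{Ent}\big(\zeta_j\mid\zeta_j(x)\big)=o(1).$$

Therefore $\mathcal I(Q;\zeta_j)=\ell\chi-o(1)$ for these $j$.

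Mutual information is superadditive over independent variables, so

$$\sum_{|j|\le J}\mathcal I(Q;\zeta_j)+\mathcal I(Q;\zeta_{J+1},\dots,\zeta_{J'})\le\operatorname{Ent}(Q)\le2an+o(n).$$

The first sum equals $2\theta\chi n+o(n)$. Now let $\theta$ increase to $a/\chi$ with $n$, slowly enough that Lemma 4 remains valid for $f$ and for the symbols. We obtain

$$J\ell=\frac{an}\chi+o(n),\qquad\mathcal I(Q;\zeta_{J+1},\dots,\zeta_{J'})=o(n). \tag{10}$$

In words, predicting the orbit for $|k|<an/\chi$ uses up all the information in the cell, half of it on the past and half on the future.

*Step 5: coupling to independent columns.* The mutual information in (10) is the average over $Q$ of the relative entropy of the conditional law of this word with respect to the product law. Given $Q$, apply (F2) independently to each column.

This produces words $\tilde\zeta^{(i)}$ whose conditional law is the product law, whatever $Q$ is. They are therefore independent across $i$. By Jensen's inequality and (10), each differs from the word of $y_i$ in $o(n)$ places on average.

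For fixed $R$, let $f_s^R$ be the conditional expectation of $f_s$ given $\zeta_{-R},\dots,\zeta_R$. It is bounded and centered, and it tends to $f_s$ in $L^2(\mu_A)$ as $R\to\infty$. Writing the row index as $k=j\ell+s$, define

$$Y_{ki}=f_s^R\big(\tilde\zeta^{(i)}_{j-R},\dots,\tilde\zeta^{(i)}_{j+R}\big)\quad\text{for }J+R<j<J'-R,$$

and $Y_{ki}=0$ otherwise. Let $X_0$ have identical columns, with entry $f(T^kx)$ for $k\le J\ell$ and $\int f\circ T^s\,d\mu_A$ for later $k$.

Lemma 4 controls the early rows. In the late rows, each mismatched symbol affects at most $(2R+1)\ell$ entries. Consequently,

$$\frac1{nP}\,\mathbb E\|X-X_0-Y\|_F^2\le C\max_s\|f_s-f_s^R\|_2^2+o(1). \tag{11}$$

*Step 6: the spectrum of $Y$.* After the rows set to zero are removed, $Y$ has $(1-a/\chi)n+o(n)$ rows. Its columns are independent and identically distributed. Their entries are bounded and centered, with a fixed finite range of dependence.

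Their covariance is a block Toeplitz matrix whose symbol $\Sigma_R(\omega)$ is a trigonometric polynomial, so its norm is bounded. By the block Szegő theorem [19], its eigenvalue distribution, after division by $\sigma^2$, tends to the law $H_R$ defined from $\Sigma_R$ as $H_A$ is defined from $\Sigma$.

Expand $\operatorname{Var}(Y_i^tMY_i)$ into covariances and fourth cumulants. The covariance terms are $O(\|M\|_F^2)=O(n\|M\|^2)$. A fourth cumulant vanishes unless its four indices lie within a bounded distance of one another, so these terms are also $O(n\|M\|^2)$. By (F3), the matrix $Y^tY/(n\sigma^2)$ has a limiting law $\nu_R$ that solves (8) with $H_R$.

*Step 7: removing the truncation.* By the Cauchy–Schwarz inequality for spectral measures, $\Sigma_R$ converges in $L^1$. This shows that $\Sigma$ exists and that $H_R\to H_A$ weakly.

The laws $\nu_R$ have bounded means, so they are tight. Any limit solves (8), because the integrand is bounded and continuous. The left side of (8) is strictly increasing in $S$, so the limit is unique. Letting $n\to\infty$ and then $R\to\infty$ in (11), and using (F1), proves the convergence in (b).

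It remains to derive (9). As $t\to\infty$, we have $tS\to1$, and $t(1-tS)$ tends to the mean of $\nu_x$. Equation (8) then gives the first formula.

As $t\to0$, $tS$ tends to $\nu_x(\{0\})$. If this mass is positive, then $S\to\infty$, and (8) gives

$$1-\nu_x(\{0\})=\frac{1-a/\chi}{c}\,H_A\big((0,\infty)\big).$$

If the mass is zero, (8) shows that this right side is at least one. ∎

**Why a single cell is used.** With independent initial conditions, agreement with the MP law does not in general imply chaos. The following example is in the spirit of [12].

On $(\mathbb R/\mathbb Z)^3$, the volume-preserving map $(x_1,x_2,x_3)\mapsto(x_1+x_2,x_2+x_3,x_3)$ has only zero Lyapunov exponents. From a uniform initial point it generates the series

$$O_k=\sqrt2\cos2\pi\Big(x_1+kx_2+\tbinom k2x_3\Big).$$

The equations $i+j=k+l$ and $i^2+j^2=k^2+l^2$ force $\{i,j\}=\{k,l\}$. Hence the moments of $(O_k)$ up to order four equal those of independent variables. The empirical variances tend to one, and (F1) and (F3) give exactly the MP law.

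## IV. Conclusions

The histogram average of [7] measures the order of the most degenerate zero of the Langevin drift. This explains its plateau and proves that its minimum converges to the continuous transition line. It also shows that the statistic locates the tricritical point, while on the first-order side it detects only the two spinodals.

For area-preserving surface maps, sampling from one exponentially small cell gives an explicit limiting spectrum. Its mass at zero yields the distribution of the Lyapunov exponent over phase space, and with it the chaotic area and the entropy. This holds however the regular and chaotic regions are arranged.

Both results are asymptotic, and we report no simulations. We have not estimated how small $\Gamma$ must be for the leading term of Theorem 1 to dominate, and matrices with several slow runs may matter at moderate noise. Theorem 2 gives no convergence rate. It expresses the entropy of the kicked Harper map through the spectrum, but does not determine the parameters at which that entropy is positive.
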